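\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\id}{\mathbf 1}
\newcommand{\cN}{\mathcal N}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Op}{Op}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal eigenvalue bounds for degenerate kinetic energies]{Optimal eigenvalue bounds for degenerate kinetic energies, and a Besicovitch obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider operators $T(p)+V$ whose kinetic energy may vanish on a large set, such as a Fermi surface. If $T$ is comparable to a generalized distance from a homogeneous set, we determine, up to one constant, all inequalities $\sum_jF(E_j)\le\int\Phi(V_-)\,dx$ for the binding energies $E_j$. These include the endpoint inequalities that are saturated by weakly coupled bound states. We also prove a reverse inequality for potentials of arbitrary sign, and find the sharp constant for shallow potentials and a Fermi sphere. Finally, we show that phase-space volumes do not decide the question in general. There are two equimeasurable polynomial symbols such that the endpoint Lieb--Thirring inequality holds for one and fails for the other.
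\end{abstract}

\maketitle
\tableofcontents

\section{Introduction: bounds in the presence of weakly coupled states}

Let $p=-i\nabla$ and let $T:\R^d\to[0,\infty)$ be measurable. Our subject is the negative eigenvalues $-E_1\le-E_2\le\dots$ of
\[
T(p)+V\qquad\text{on }L^2(\R^d).
\]
Potentials are always real and relatively form compact with respect to $T(p)$. We write $V_-=\max(0,-V)$ and $N(E)=\#\{j:E_j>E\}$.

Hoang, Hundertmark, Richter and Vugalter \cite{HHRV} found the following alternative. If $1/T$ is not locally integrable, then every attractive potential binds. If $1/T$ is integrable on a sublevel set of $T$, then a bound of Cwikel--Lieb--Rozenblum type holds; see \cite{HKRV} for better constants. Applied to the symbol $T+E$, their bound gives
\begin{equation}\label{eq:weak}
N(E)\le\int G_E(64V_-(x))\,dx,\qquad
G_E(u):=u\int_{T+E<u}\frac1{T(\eta)+E}\,\frac{d\eta}{(2\pi)^d}.
\end{equation}
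Two questions remain. What is the right quantitative bound when weakly coupled states do exist? And when they do not, is $G_0$ the right function?

A weak and concentrated potential binds at the energy where $g(E)\int V_-\approx1$, with
\[
g(E):=\int_{T<1}\frac1{T(\eta)+E}\,\frac{d\eta}{(2\pi)^d}.
\]
So the natural quantity to estimate is $\sum_j1/g(E_j)$. Integrating \eqref{eq:weak} bounds $\sum_jF(E_j)$ in terms of $\int G_E\,dF(E)$. For $F=1/g$ this integral diverges as soon as $g(0+)=\infty$. Our first theorem replaces the integral by a supremum,
\[
G^F(u):=\sup_{E>0}F(E)\,G_E(u),
\]
and shows that nothing better is true. It concerns the \emph{regular} symbols of Definition \ref{def:regular}. These include all powers of the Laplacian, relativistic and BCS symbols, and all powers of the distance to a compact submanifold.

\begin{theorem}[Optimal eigenvalue bounds]\label{thm:main}
Let $T$ be $K$-regular and let $F:(0,\infty)\to[0,\infty)$ be nondecreasing and left continuous. The following holds with a constant $C$ depending only on $K$.
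\begin{enumerate}
\item[a)] For every potential $V$,
\[
\sum_jF(E_j)\le\int_{\R^d}G^F\big(CV_-(x)\big)\,dx.
\]
\item[b)] Let $\Phi:[0,\infty)\to[0,\infty]$ with $\Phi(0)=0$. Suppose that $\sum_jF(E_j)\le\int\Phi(V_-)\,dx$ whenever $V=-u\id_\Omega$ with $u>0$ and $\Omega$ bounded. Then $\Phi(u)\ge G^F(u/C)$ for all $u>0$.
\end{enumerate}
\end{theorem}

\begin{remarks}
\begin{enumerate}
\item[i)] The function $G^F$ is finite exactly when $Fg$ is bounded near $E=0$. Thus $\sum_j1/g(E_j)$ can be bounded for every regular symbol, and no essentially larger function of the small eigenvalues can.
\item[ii)] For $F=1$ we have $G^F=G_0$. So for regular symbols the bound of \cite{HHRV} is optimal, including its correction to the phase-space volume.
\item[iii)] Endpoint inequalities were known for particular symbols with a single zero: $p^2$ on the line \cite{We,HLT}, higher order operators \cite{NW}, and $|p|^{2s}$ on the line with $\frac12<s<1$ \cite{Fr2}. A logarithmic inequality with a weight holds for $p^2$ in the plane \cite{KVW}. For symbols vanishing on a hypersurface, weak coupling asymptotics were found in \cite{LSW,HS}, and eigenvalue sums were estimated with the Stein--Tomas theorem in \cite{CM}. We know of no earlier endpoint inequality for such symbols.
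\item[iv)] The proof of a) uses the majorization idea of Hundertmark, Lieb and Thomas \cite{HLT}, see also \cite{HLW}. It also uses a splitting of the potential that goes back to Cwikel \cite{Cw}, see also \cite{Fr1}. In \cite{HLT} the normalized resolvents form a convolution semigroup. Here we construct a substitute for this semigroup, adapted to both $T$ and $F$.
\end{enumerate}
\end{remarks}

The second theorem makes the existence of weakly coupled states quantitative. It needs only a local upper bound on $T$, and $V$ may change sign.

\begin{theorem}[Reverse bound]\label{thm:lower}
Let $0<\ell\le d$, $\gamma>\ell$ and $0<r_0\le\infty$. Let $\sigma$ be a probability measure with compact support $\Sigma$ that gives mass at most $Kr^{d-\ell}$ to every ball of radius $r$. Suppose that $T(\eta)\le K\dist(\eta,\Sigma)^\gamma$ whenever $\dist(\eta,\Sigma)\le r_0$. Then, for every potential $V\in L^1(\R^d)$,
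\[
-\int_{\R^d}V\,dx\le C\sum_j\Big(E_j^{1-\ell/\gamma}+r_0^{-\ell}E_j\Big),
\]
where $C$ depends only on $d,\ell,\gamma,K$.
\end{theorem}

One may take for $\Sigma$ a compact piece of a submanifold of codimension $\ell$, or a point if $\ell=d$. For $p^2$ on the line the inequality is due to \cite{GGM,Sc}, with the sharp constant. For higher order operators and $V\le0$ it is in \cite{NW}. Together, Theorems \ref{thm:main} and \ref{thm:lower} give a two-sided sum rule, Corollary \ref{cor:sumrule}.

The function $G^F$ depends only on the volumes $|\{T<u\}|$, and \eqref{eq:weak} holds for every symbol. One might therefore expect that regularity is just a convenience. This is false, even for differential operators.

\begin{theorem}[A Besicovitch obstruction]\label{thm:besicovitch}
On $\R^2$ consider
\[
T^\flat(\eta)=\eta_2^2+\eta_1^6,\qquad
T^\sharp(\eta)=\big(\eta_2+\tfrac12\eta_1^2\big)^2+\eta_1^6.
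\]
These symbols are equimeasurable, and both satisfy $\sup_jjE_j^{1/3}\le C\int V_-\,dx$. The inequality
\begin{equation}\label{eq:third}
\sum_jE_j^{1/3}\le C\int V_-\,dx
\end{equation}
holds for $T^\flat$. For $T^\sharp$ it fails for every $C$, even among compactly supported $V\le0$ with $\|V\|_1+\|V\|_\infty$ arbitrarily small.
\end{theorem}

\begin{remarks}
\begin{enumerate}
\item[i)] Besicovitch sets are a classical obstruction to endpoint estimates in Fourier analysis \cite{Fe,BCSS}. Our potential is concentrated near the graph of a function of the kind introduced by Sawyer \cite{Sa}. Its projections have prescribed sizes, in the spirit of Falconer \cite{Fa}.
\item[ii)] We do not classify all symbols for which Theorem \ref{thm:main}\,a) holds. Except in Theorem \ref{thm:sharp}, our constants are not sharp.
\end{enumerate}
\end{remarks}

Section \ref{sec:setup} introduces regular symbols and Section \ref{sec:applications} contains applications. In Section \ref{sec:model} we explain the mechanism of the upper bound in a model case, where it gives a sharp constant. Theorem \ref{thm:main} is proved in Sections \ref{sec:upper} and \ref{sec:optimal}, Theorem \ref{thm:lower} in Section \ref{sec:lower}, and Theorem \ref{thm:besicovitch} in Section \ref{sec:besicovitch} and the appendix.

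\section{Regular symbols: the setting}\label{sec:setup}

\begin{definition}\label{def:regular}
Let $K\ge1$. The symbol $T$ is \emph{$K$-regular} if there are a probability measure $\sigma$ with compact support $\Sigma$ and a continuous even function $S:\R^d\to[0,\infty)$, with $S(0)=0$ and $S(\eta)\to\infty$ as $|\eta|\to\infty$, such that
\begin{enumerate}
\item[(R1)] $S(\xi+\eta)\le K(S(\xi)+S(\eta))$ for all $\xi,\eta$;
\item[(R2)] $\sigma(\omega+\{S<2u\})\le K\sigma(\omega'+\{S<u\})$ for all $\omega,\omega'\in\Sigma$ and $u>0$;
\item[(R3)] $K^{-1}T_0\le T\le KT_0$, where $T_0(\eta):=\min_{\omega\in\Sigma}S(\eta-\omega)$.
\end{enumerate}
\end{definition}

If $\Sigma=\{0\}$, condition (R2) is automatic. If $S(\eta)=|\eta|^\gamma$, it holds for the normalized surface measure of a compact $C^1$ submanifold, and more generally for Ahlfors regular measures.

In this section and in Sections \ref{sec:upper} and \ref{sec:optimal}, the letters $c,C$ denote positive constants depending only on $K$. We first reduce to $T=T_0$. By (R3), $K^{-1}(T_0+E)\le T+E\le K(T_0+E)$. Hence, for $U\ge0$, the counting function of $T(p)-U$ is at most that of $T_0(p)-KU$. Likewise, $G_E(u)$ for $T$ is at most $G_E(Ku)$ for $T_0$. Both statements remain true with $T$ and $T_0$ exchanged. \emph{So in proving Theorem \ref{thm:main} we may, and do, assume $T=T_0$.}

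Put $q=3K^2$ and, for $k\in\Z$,
\[
B_k=\{S<q^{-k}\},\qquad A_k=\Sigma+B_k=\{T<q^{-k}\},\qquad
\sigma_k=\sup_{\omega\in\Sigma}\sigma(\omega+B_k).
\]
The sets $B_k$ are bounded, open, symmetric neighborhoods of $0$. By (R1) and repeated use of (R2),
\begin{equation}\label{eq:nest}
B_k+B_k+B_k\subset B_{k-1},\qquad
\sigma_k\le C\sigma(\omega+B_{k+1})\quad(\omega\in\Sigma).
\end{equation}
Let $\beta_k$ be normalized Lebesgue measure on $B_k$, and set
\[
m_k=|B_k|/\sigma_k,\qquad c_k=(2\pi)^{-d}q^km_k.
\]

\begin{lemma}\label{lem:geometry}
\begin{enumerate}
\item[a)] $c\,\sigma_k\id_{A_{k+1}}(\eta)\le\sigma(\eta+B_k)\le C\sigma_k\id_{A_k}(\eta)$ for all $\eta$.
\item[b)] $c|A_{k+1}|\le m_k\le C|A_k|$.
\item[c)] If $\lambda$ is a probability measure concentrated on $B_{k+1}+B_{k+1}$, then the density of $\sigma*\beta_k*\lambda$ is at least $c/m_k$ on $A_{k+2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
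If $\eta+B_k$ contains a point $\omega\in\Sigma$, then $\eta\in A_k$ and $\eta+B_k\subset\omega+B_{k-1}$. If $\eta\in\omega+B_{k+1}$, then $\eta+B_k\supset\omega+B_{k+1}$. So a) follows from \eqref{eq:nest}. Since $\int\sigma(\eta+B_k)\,d\eta=|B_k|$, integration gives b).

For $\xi\in B_{k+1}$ we have $\lambda(\xi+B_k)=1$ by \eqref{eq:nest}. Thus $\beta_k*\lambda$ has density $1/|B_k|$ on $B_{k+1}$. The density in c) is therefore at least $\sigma(\eta+B_{k+1})/|B_k|$, and we apply a) and \eqref{eq:nest}.
\end{proof}

Summing a geometric series gives, for every $n\in\Z$,
\begin{equation}\label{eq:geometric}
\sum_{k\le n}q^k\id_{A_k}\le\frac4{T+q^{-n}}.
\end{equation}

For a compact self-adjoint operator $X$ and $s>0$, let $\cN(s;X)$ be the number of eigenvalues larger than $s$. We use Weyl's inequality $\cN(s+t;X+Y)\le\cN(s;X)+\cN(t;Y)$ and the formulas
\begin{equation}\label{eq:kyfan}
\tr(X-s)_+=\int_s^\infty\cN(t;X)\,dt=\sup_P\tr P(X-s),
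\end{equation}
where $P$ runs over the orthogonal projections of finite rank. For $V=-U\le0$, the Birman--Schwinger principle states that $N(E)=\cN\big(1;\sqrt U(T(p)+E)^{-1}\sqrt U\big)$.

\section{Applications}\label{sec:applications}

Constants in this section may depend on the symbol. The function $G^F$ is easily estimated from
\begin{equation}\label{eq:layer}
G_E(u)\le\frac u{(2\pi)^d}\int_0^\infty\frac{|\{T<\min(s,u)\}|}{(s+E)^2}\,ds.
\end{equation}

\subsection{Symbols vanishing on a submanifold}

\begin{corollary}[Sum rule]\label{cor:sumrule}
Let $\Sigma$ be a compact $C^1$ submanifold of codimension $1\le\ell\le d$, and let $T$ be comparable to $\dist(\cdot,\Sigma)^\gamma$ with $\gamma>\ell$. Then, for $V\in L^1(\R^d)$,
\[
-c\int V\,dx\le\sum_jE_j^{1-\ell/\gamma}\le C\int\Big(V_-+V_-^{1+(d-\ell)/\gamma}\Big)dx.
\]
In particular, $\sum_jE_j^{1-\ell/\gamma}$ is comparable to $\int|V|\,dx$, uniformly for $-1\le V\le0$.
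\end{corollary}

\begin{proof}
The lower bound is Theorem \ref{thm:lower} with $r_0=\infty$. For $s\le u$ we have $|\{T<s\}|\le Cs^{\ell/\gamma}(1+u)^{(d-\ell)/\gamma}$. So \eqref{eq:layer} gives $E^{1-\ell/\gamma}G_E(u)\le Cu(1+u)^{(d-\ell)/\gamma}$, and Theorem \ref{thm:main} applies.
\end{proof}

\subsection{The BCS symbols}
At inverse temperature $\beta<\infty$ and Fermi energy $\mu>0$, the BCS symbol minus its minimum is
\[
(\eta^2-\mu)\coth\big(\tfrac\beta2(\eta^2-\mu)\big)-\tfrac2\beta.
\]
It is comparable to $(|\eta|-\sqrt\mu)^2$. So Corollary \ref{cor:sumrule} applies with $\ell=1$ and $\gamma=2$, and gives two-sided bounds on $\sum_j\sqrt{E_j}$. At zero temperature the endpoint is logarithmic.

\begin{corollary}\label{cor:bcs}
Let $T(\eta)=|\eta^2-\mu|$ and $d\ge2$. Then
\[
\sum_j\frac1{\ln(e+1/E_j)}\le C\int\Phi_d(V_-)\,dx,\qquad
\Phi_d(u)=\begin{cases}u\ln(e+u),&d=2,\\ u+u^{d/2},&d\ge3.\end{cases}
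\]
Up to a constant factor, $\Phi_d$ is the smallest function with this property.
\end{corollary}

\begin{proof}
The symbol is regular with $S(\eta)=|\eta|+|\eta|^2$, and $|\{T<s\}|$ is comparable to $s+s^{d/2}$. By \eqref{eq:layer}, $G_E(u)\le Cu\ln(1+u/E)+Cu^{d/2}$. Since $1+u/E\le(e+1/E)(1+u)$, we get $G^F\le C\Phi_d$. Letting $E\to0$ gives $G^F(u)\ge cu$, and taking $E=1$ gives $G^F(u)\ge c\,\Phi_d(u)$ for large $u$. Now apply both parts of Theorem \ref{thm:main}.
\end{proof}

The same computation gives the inequality with $\Phi_2$ for $T(\eta)=\eta^2$ in the plane. This is a translation invariant counterpart of \cite{KVW}.

\subsection{A pair of massless particles}
Let $d=3$, $P\ne0$, $\mu_\pm\ge0$, $\mu_++\mu_-=1$, and
\[
T(\eta)=|\mu_+P-\eta|+|\mu_-P+\eta|-|P|.
\]
Every nonzero $V\le0$ produces infinitely many bound states \cite{HHRV}. Let $\rho(\eta)$ be the distance to the segment $[-\mu_-P,\mu_+P]$. Then $T\ge\sqrt{P^2+4\rho^2}-|P|$. The right side is a regular symbol, with $S(\eta)=\sqrt{P^2+4\eta^2}-|P|$, and its sublevel sets have volume comparable to $s+s^3$. As above we obtain
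\[
\sum_j\frac1{\ln(e+1/E_j)}\le C\int(V_-+V_-^3)\,dx.
\]

\subsection{L\'evy generators and the semi-classical bound}
Let $T$ be the characteristic exponent of a symmetric L\'evy process, with $T(\eta)\to\infty$ as $|\eta|\to\infty$. Since $\sqrt T$ is subadditive, $T$ is $2$-regular with $\Sigma=\{0\}$. Theorem \ref{thm:main} therefore holds with one absolute constant for all these symbols in all dimensions.

For any regular symbol, the case $F=1$ also decides when the phase-space volume alone bounds the number of eigenvalues. There is a $C_1$ with
\[
N(0)\le C_1\big|\{(x,\eta):T(\eta)+C_1V(x)<0\}\big|\quad\text{for all }V
\]
if and only if there is a $C_2$ with $G_0(u)\le C_2|\{T<C_2u\}|$ for all $u>0$.

\section{Upper bounds: a model case}\label{sec:model}

For a real $f\in L^2(\R^d)$ and a probability measure $\nu$, put
\[
L[f,\nu]=\int|fe^{i\eta\cdot x}\ra\la fe^{i\eta\cdot x}|\,d\nu(\eta).
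\]
This operator is nonnegative, has trace $\|f\|^2$, and satisfies
\[
L[f_1+f_2,\nu]\le2L[f_1,\nu]+2L[f_2,\nu].
\]
If $\nu$ has a bounded density, again denoted by $\nu$, then $L[f,\nu]=(2\pi)^df\,\nu(p)f$. We write $\lambda_1(X)\ge\lambda_2(X)\ge\dots$ for the eigenvalues of a compact $X\ge0$.

\begin{lemma}\label{lem:chain}
All measures below are probability measures.
\begin{enumerate}
\item[a)] If $\mu=\pi*\mu'$, then $\sum_{j\le n}\lambda_j(L[f,\mu])\le\sum_{j\le n}\lambda_j(L[f,\mu'])$ for all $n$.
\item[b)] If $\mu_i=\pi_i*\mu_{i+1}$ for all $i\in\Z$, then for every $\tau>0$
\[
\sum_i2^{-i}\cN\big(2^{-i}\tau;L[f,\mu_i]\big)\le2\|f\|^2/\tau.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part a) is the argument of \cite{HLT,HLW}. We have
\[
L[f,\mu]=\int e^{i\xi\cdot x}L[f,\mu']e^{-i\xi\cdot x}\,d\pi(\xi),
\]
and the sum of the $n$ largest eigenvalues is convex and unitarily invariant.

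For b), let $L_i=L[f,\mu_i]$, $s_i=2^{-i}\tau$ and $h_i=\tr(L_i-s_i)_+\in[0,\|f\|^2]$. By a) and \eqref{eq:kyfan},
\[
h_{i+1}\ge\tr(L_i-s_i/2)_+\ge h_i+\tfrac12s_i\,\cN(s_i;L_i).
\]
Now sum over $i$.
\end{proof}

For a symbol vanishing quadratically on a sphere, the Poisson kernels provide the convolution structure. The result is an analogue of the sharp inequality of \cite{HLT}. After scaling, it applies to the BCS symbol at positive temperature.

\begin{theorem}\label{thm:sharp}
Let $d\ge2$. Let $T$ be continuous and positive off the unit sphere, with $T\to\infty$ at infinity and $T(\eta)/(|\eta|-1)^2\to1$ as $|\eta|\to1$. Then
\[
\lim_{\delta\to0}\ \sup_{\substack{-\delta\le V\le0\\0<\|V\|_1<\infty}}\frac{\sum_j\sqrt{E_j}}{\int|V|\,dx}
=\Lambda_d:=\frac{\pi|S^{d-1}|}{(2\pi)^d}.
\]
\end{theorem}

\begin{proof}
Let $\sigma$ be normalized surface measure on the sphere. Let $P_\kappa$ be the probability density proportional to $(\kappa^2+|\eta|^2)^{-(d+1)/2}$. Then $P_\kappa*P_{\kappa'}=P_{\kappa+\kappa'}$, and the integral of $P_\kappa$ over a hyperplane at distance $t$ from the origin is $\kappa/(\pi(t^2+\kappa^2))$.

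Put $t=|\eta|-1$. For $|\omega|=1$ we have $|\eta-\omega|^2=t^2+|\eta|\,\big|\omega-\eta/|\eta|\big|^2$. Rescaling the integral over the sphere by $\sqrt{t^2+\kappa^2}$ gives
\[
|S^{d-1}|\,(\sigma*P_\kappa)(\eta)=(1+o(1))\frac{\kappa}{\pi(t^2+\kappa^2)}\qquad\text{as }t^2+\kappa^2\to0.
\]
Given $\varepsilon>0$, it follows that for all small $\kappa$ and all $\eta$
\[
\frac1{T+\kappa^2}\le(1+\varepsilon)\frac{\pi|S^{d-1}|}{\kappa}\,\sigma*P_\kappa+C_\varepsilon.
\]
Let $U=-V$ and $\kappa_j=\sqrt{E_j}\le\sqrt\delta$, and put $L_j=L[\sqrt U,\sigma*P_{\kappa_j}]$. The $j$-th Birman--Schwinger eigenvalue at energy $E_j$ equals $1$. So for small $\delta$,
\[
(1-C_\varepsilon\delta)\kappa_j\le(1+\varepsilon)\Lambda_d\,\lambda_j(L_j).
\]
By Lemma \ref{lem:chain}\,a) and induction on $n$,
\[
\sum_{j\le n}\lambda_j(L_j)\le\sum_{j\le n}\lambda_j(L_n)\le\int U\,dx.
\]
Hence the limit is at most $\Lambda_d$.

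Conversely, let $\widehat\psi=(T+\kappa^2)^{-1}\id_{\{|\eta|<2\}}$. Then
\[
I:=\int\widehat\psi\,d\eta=\la\psi,(T(p)+\kappa^2)\psi\ra=(1+o(1))\pi|S^{d-1}|/\kappa\qquad(\kappa\to0).
\]
Fix $0<a<1/2$. On $\{|x|<a\}$ we have $|\psi|\ge(2\pi)^{-d/2}I\cos2a$. Let $U$ be constant on this ball and zero elsewhere, with $\int U=(2\pi)^d/(I\cos^22a)$. Then $E_1\ge\kappa^2$. Let $\kappa\to0$, so that $\|U\|_\infty\to0$, and then let $a\to0$.
\end{proof}

\section{Upper bounds: the general case}\label{sec:upper}

\begin{proof}[Proof of Theorem \ref{thm:main}\,a)]
By the variational principle, monotone convergence and the left continuity of $F$, we may assume that $V=-U$ with $U\ge0$ bounded and compactly supported.

\smallskip
\emph{Step 1: removing high momenta.} Let $P_k=\id_{A_{k+2}}(p)$. For $E\ge q^{-n-3}$,
\[
(T(p)+E)^{-1}\le\sum_{k\le n}q^{k+3}P_k.
\]
Put $\varepsilon=1/(8q^3)$ and
\[
\Omega_k=\{U>\varepsilon q^{-k}\},\qquad v_k=\sqrt U\,\id_{\Omega_k},\qquad w_k=\sqrt U-v_k.
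\]
The sets $\Omega_k$ increase with $k$ and are empty for $k$ less than some $k_0$. We have $\sqrt UP_k\sqrt U\le2v_kP_kv_k+2w_k^2$, and $\sum_k2q^{k+3}w_k^2\le4q^3\varepsilon=\frac12$ pointwise. The Birman--Schwinger principle gives
\begin{equation}\label{eq:step1}
N(q^{-n-3})\le\cN\Big(1;\sum_{k_0\le k\le n}4q^{k+3}v_kP_kv_k\Big).
\end{equation}
In particular, $E_1\le q^{-k_0-2}$.

\smallskip
\emph{Step 2: a chain of measures.} Fix $n_0\ge k_0$. It suffices to bound the sum over $E_j>q^{-n_0-3}$, uniformly in $n_0$. The numbers $F_k=F(q^{-k-2})$ are nonincreasing in $k$. Therefore the sets
\[
I_i=\{k_0\le k\le n_0:\ 2^{-i-1}<F_k\le2^{-i}\},\qquad i\in\Z,
\]
are consecutive intervals of integers, and only finitely many of them are nonempty. Define
\[
a_i=\sum_{k\in I_i}c_k,\qquad \pi_i=\frac1{a_i}\sum_{k\in I_i}c_k\beta_k,\qquad
\mu_i=\sigma*\pi_i*\pi_{i+1}*\cdots,
\]
with $\pi_i=\delta_0$ if $I_i$ is empty. Then $\mu_i=\pi_i*\mu_{i+1}$. For $k\in I_i$ put $\nu_k=\beta_k*\mu_{i+1}$, so that
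\begin{equation}\label{eq:mixture}
\sum_{k\in I_i}c_k\nu_k=a_i\mu_i.
\end{equation}
For $k\in I_i$, the measure $\pi_{i+1}*\pi_{i+2}*\cdots$ is concentrated on $B_{k+1}+B_{k+2}+\dots+B_{n_0}$. By \eqref{eq:nest} and downward induction, this set lies in $B_{k+1}+B_{k+1}$. So Lemma \ref{lem:geometry}\,c) gives
\[
4q^{k+3}v_kP_kv_k\le C_1c_kL[v_k,\nu_k]
\]
with $C_1$ depending only on $K$. Set $X_i=C_1\sum_{k\in I_i}c_kL[v_k,\nu_k]$.

If $q^{-n-3}<E_j\le q^{-n-2}$, then $F(E_j)\le F_n$. Group the eigenvalues with $F_n>0$ according to the interval $I_l$ containing $n$, and apply \eqref{eq:step1} with $\max I_l$ in place of $n$. This yields
\begin{equation}\label{eq:step2}
\sum_{E_j>q^{-n_0-3}}F(E_j)\le\sum_l2^{-l}\,\cN\Big(1;\sum_{i\le l}X_i\Big).
\end{equation}

\smallskip
\emph{Step 3: summing over scales.} Define the integrable function
\[
W=C_1U\max_{k_0\le n\le n_0}F_n\sum_{k\le n}c_k\id_{\Omega_k}.
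\]
For nonempty $I_i$, the choice $n=\max I_i$ shows that
\begin{equation}\label{eq:diag}
C_1\sum_{k\in I_i}c_kv_k^2\le2^{i+1}W.
\end{equation}
Let $k_i=\min I_i$ and $R_i=\Omega_{\max I_i}\setminus\Omega_{k_i}$. The sets $R_i$ are pairwise disjoint. By \eqref{eq:mixture}, $X_i\le2X_i'+2X_i''$, where
\[
X_i'=C_1a_iL[v_{k_i},\mu_i],\qquad X_i''=C_1\sum_{k\in I_i}c_kL[v_k-v_{k_i},\nu_k].
\]
From \eqref{eq:diag} we get $\tr X_i''\le2^{i+1}\int_{R_i}W$. We also get $C_1a_iv_{k_i}^2\le2^{i+1}W$, so that $X_i'=2^{i+1}\theta_iL[\sqrt W,\mu_i]\theta_i$ for a function $0\le\theta_i\le1$. Thus, for $\tau>0$,
\[
\cN(\tau;X_i)\le\cN(\tfrac\tau4;X_i')+\cN(\tfrac\tau4;X_i'')
\le\cN\big(2^{-i}\tfrac\tau8;L[\sqrt W,\mu_i]\big)+\frac{2^{i+3}}\tau\int_{R_i}W.
\]
Lemma \ref{lem:chain}\,b) now gives
\[
\sum_i2^{-i}\cN(\tau;X_i)\le\frac{24}\tau\int W.
\]
The numbers $\tau_m=\frac13(\frac23)^m$, $m\ge0$, add up to $1$. By Weyl's inequality, the right side of \eqref{eq:step2} is at most
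\[
\sum_l2^{-l}\sum_{i\le l}\cN(\tau_{l-i};X_i)\le\sum_{m\ge0}2^{-m}\frac{24}{\tau_m}\int W=288\int W.
\]

\smallskip
\emph{Step 4: estimating $W$.} Fix $x$ and $n$, and let $E=q^{-n-2}$. If $k\le n$, $x\in\Omega_k$ and $\eta\in A_k$, then $T(\eta)+E<2q^{-k}<2U(x)/\varepsilon$. By Lemma \ref{lem:geometry}\,b) and \eqref{eq:geometric},
\[
\sum_{k\le n}c_k\id_{\Omega_k}(x)\le C\int_{T+E<2U(x)/\varepsilon}\frac1{T+E}\,\frac{d\eta}{(2\pi)^d}.
\]
Hence $W\le C\,G^F(2U/\varepsilon)$. Since $G^F(u)/u$ is nondecreasing, the constant in front can be moved into the argument.
\end{proof}

\section{Optimality}\label{sec:optimal}

We use two kinds of trial potentials. Wide wells detect the phase-space volume. Wells at the threshold of binding detect the correction to it.

\begin{lemma}\label{lem:trial}
Let $a\le n$ be integers. There are a nonzero $U\in L^1(\R^d)$ with $0\le U\le Cq^{-a}$ and a finite-dimensional subspace $\mathcal M$ of the form domain of $T(p)$ such that $T(p)+q^{-n}-U$ is negative definite on $\mathcal M$ and
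\begin{equation}\label{eq:trial}
\dim\mathcal M\ge c\,\Big(\sum_{k=a}^nc_k\Big)\int U\,dx.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: a single term.} We first obtain \eqref{eq:trial} with the sum replaced by any one $c_k$, $a\le k\le n$, using Landau's trace argument \cite{La}. Let $P=\id_{A_k}(p)$, let $Q$ be a cube, and put $X=P\id_QP$. Then $0\le X\le1$ and $\tr X=(2\pi)^{-d}|A_k||Q|$. By Plancherel's theorem and dominated convergence,
\[
\tr X^2=\iint_{Q\times Q}|P(x-y)|^2\,dx\,dy=(1+o(1))\tr X\qquad(|Q|\to\infty).
\]
So for large $Q$ we have $\cN(\frac12;X)\ge\tr(2X^2-X)\ge\frac12\tr X$. Take $U=4q^{-k}\id_Q$, and let $\mathcal M$ be the spectral subspace where $X>\frac12$. Since $T+q^{-n}\le2q^{-k}$ on $A_k$, the form is negative definite on $\mathcal M$. By Lemma \ref{lem:geometry}\,b), $\dim\mathcal M\ge c\,c_k\int U$.

\smallskip
\emph{Step 2: choice of a scale.} Let $r$ be the first index in $[a,n-2]$ with $c_{r+1}\ge c_r/2$. If there is none, the sum in \eqref{eq:trial} is at most $2c_a+c_n$, and Step 1 suffices. Otherwise the sum is at most
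\[
2c_a+c_{r+1}+\Theta,\qquad\Theta=\sum_{k=r+2}^nc_k.
\]
It remains to obtain \eqref{eq:trial} with $\Theta$ in place of the sum. The choice of $r$ and \eqref{eq:nest} give
\begin{equation}\label{eq:doubling}
|B_r|\le C|B_{r+1}|.
\end{equation}

\smallskip
\emph{Step 3: the tail.} Choose a maximal set $\omega_1,\dots,\omega_M\in\Sigma$ with $\omega_i-\omega_j\notin B_{r-1}$ for $i\ne j$. The sets $\omega_i+B_{r-1}$ cover $\Sigma$, so $M\ge1/\sigma_{r-1}$. Put
\[
D_i=\omega_i+B_{r+1},\qquad\widehat\psi_i=\frac{\id_{D_i}}{T+q^{-n}},\qquad
J_i=\int\widehat\psi_i\,d\eta,\qquad J=\min_iJ_i.
\]
Define
\[
U(x)=\lambda\,\Big|\int e^{i\eta\cdot x}\,d\beta_r(\eta)\Big|^2,\qquad\lambda=\frac{2|B_r|^2}{|B_{r+1}|J}.
\]
Then
\[
(2\pi)^{-d}\int U(x)e^{i\xi\cdot x}\,dx=\lambda\,\frac{|B_r\cap(B_r+\xi)|}{|B_r|^2}.
\]
This vanishes for $\xi\notin B_r+B_r$, and it is at least $2/J$ for $\xi\in B_{r+1}+B_{r+1}$. By \eqref{eq:nest}, the set $D_i-D_j$ does not meet $B_r+B_r$ if $i\ne j$. So the $\psi_i$ have disjoint Fourier supports and $\la\psi_i,U\psi_j\ra=0$ for $i\neq j$. Moreover,
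\[
\la\psi_i,U\psi_i\ra\ge2J_i^2/J>J_i=\la\psi_i,(T(p)+q^{-n})\psi_i\ra.
\]
Hence the form is negative definite on the span $\mathcal M$ of the $\psi_i$.

Since $J\ge\frac12q^{r+1}|B_{r+1}|$, \eqref{eq:doubling} gives $U\le\lambda\le Cq^{-a}$. It also gives
\[
\int U\,dx=(2\pi)^d\lambda/|B_r|\le C(2\pi)^d/J.
\]
Finally, let $k\ge r+2$ and consider the function $\eta\mapsto\sigma\big((\eta+B_k)\cap(\omega_i+B_{r+2})\big)$. It vanishes outside $A_k\cap D_i$, is bounded by $C\sigma_k$, and has integral $|B_k|\,\sigma(\omega_i+B_{r+2})$. Therefore $|A_k\cap D_i|\ge c\,\sigma_{r-1}m_k$. By \eqref{eq:geometric}, $J\ge c(2\pi)^d\sigma_{r-1}\Theta$. Combining these estimates gives $M\ge c\,\Theta\int U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,b)]
Since $G_E(u)=0$ for $E\ge u$, let $0<E<u$. Choose integers $a\le n$ with $q^{-a-2}<u\le q^{-a-1}$ and $q^{-n-1}<E\le q^{-n}$. Then
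\[
\frac{\id_{\{T+E<u\}}}{T+E}\le\sum_{k=a}^nq^{k+2}\id_{A_{k+1}},
\]
so Lemma \ref{lem:geometry}\,b) gives $G_E(u)\le Cu\sum_{k=a}^nc_k$. Take $U$ and $\mathcal M$ from Lemma \ref{lem:trial}. If $u'=C_2u$ with $C_2=C_2(K)$ large enough, then
\[
U\le u',\qquad u'\dim\mathcal M\ge G_E(u)\int U\,dx.
\]
Divide $[-m,m]^d$ into cubes $Q$ of side $1/m$, and choose in each a subset of measure $\int_QU/u'$. Let $\Omega^{(m)}$ be the union of these subsets. Then $u'\id_{\Omega^{(m)}}\to U$ weak-$*$ in $L^\infty$. For large $m$, the form $T(p)+E-u'\id_{\Omega^{(m)}}$ is therefore negative definite on $\mathcal M$. The hypothesis gives
\[
F(E)\dim\mathcal M\le\Phi(u')\,|\Omega^{(m)}|\le\frac{\Phi(u')}{u'}\int U\,dx.
\]
Thus $\Phi(C_2u)\ge F(E)G_E(u)$. Take the supremum over $E$.
\end{proof}

\section{Lower bounds for potentials of arbitrary sign}\label{sec:lower}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
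Put $U=-V$ and $Q_r=[0,r)^d$. On $L^2(\Sigma\times Q_r,d\sigma\,d\xi)$ define a self-adjoint operator $Y_r$ by
\[
\la f,Y_rf\ra=r^{-d}\int U|\psi_f|^2\,dx,\qquad
\psi_f(x)=\iint e^{i(\omega+\xi)\cdot x}f(\omega,\xi)\,d\sigma(\omega)\,d\xi.
\]
After rescaling $Q_r$ to $Q_1$, it becomes $\int U(x)|e_x^r\ra\la e_x^r|\,dx$, with the unit vectors $e^r_x(\omega,\xi)=e^{-i(\omega+r\xi)\cdot x}$. Thus $Y_r$ is trace class and $\tr Y_r=\int U$. By dominated convergence, the rescaled operators converge in trace norm to an operator $Y_0$ as $r\to0$.

Split $Q_r$ into $2^d$ translates of $Q_{r/2}$. Each of the corresponding diagonal blocks of $Y_r$ is unitarily equivalent to $2^{-d}Y_{r/2}$. Restricting the supremum in \eqref{eq:kyfan} to block diagonal projections gives
\begin{equation}\label{eq:pinch}
\tr(Y_{r/2}-2^ds)_+\le\tr(Y_r-s)_+\qquad(s>0).
\end{equation}

Next we compare $Y_r$ with $T(p)+V$. Let $\sqrt d\,r\le r_0$ and extend $f$ by zero. Then
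\[
\widehat{\psi_f}(\eta)=(2\pi)^{d/2}\int f(\omega,\eta-\omega)\,d\sigma(\omega).
\]
By the Cauchy--Schwarz inequality and the hypotheses, there is a $C_0=C_0(d,\ell,\gamma,K)$ with
\[
\|\psi_f\|^2\le C_0r^{d-\ell}\|f\|^2,\qquad\la\psi_f,T(p)\psi_f\ra\le C_0r^\gamma\|\psi_f\|^2.
\]
Put $s_r=2C_0^2r^{\gamma-\ell}$. If $s\ge s_r$ and $\la f,Y_rf\ra>s\|f\|^2$, then $\psi_f\ne0$ and
\[
\la\psi_f,(T(p)+V)\psi_f\ra<-\frac{sr^\ell}{2C_0}\|\psi_f\|^2.
\]
By the variational principle,
\begin{equation}\label{eq:compare}
\cN(s;Y_r)\le N\big(sr^\ell/(2C_0)\big)\qquad(s\ge s_r).
\end{equation}

Let $h(r)=\tr(Y_r-s_r)_+$. From \eqref{eq:kyfan}, \eqref{eq:pinch} and \eqref{eq:compare} we obtain
\[
h(r)\le2C_0r^{-\ell}\sum_jE_j,\qquad
h(r/2)\le h(r)+2^ds_r\,N\big(C_0(r/2)^\gamma\big).
\]
Suppose first that $r_0<\infty$. Use the first inequality at $r_1=r_0/\sqrt d$ and the second at $r=2^{-k}r_1$, $k\ge0$. Since $\gamma>\ell$, the sum of $s_r$ over those of these $r$ with $C_0(r/2)^\gamma<E_j$ is at most $CE_j^{1-\ell/\gamma}$. Hence
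\[
h(2^{-k}r_1)\le C\sum_j\big(E_j^{1-\ell/\gamma}+r_0^{-\ell}E_j\big)\qquad\text{for all }k\ge0.
\]
As $r\to0$ we have $s_r\to0$, and so $h(r)\to\tr(Y_0)_+\ge\tr Y_0=\int U$. This proves the theorem for finite $r_0$. The case $r_0=\infty$ follows by letting $r_0\to\infty$, because $\sum_jE_j$ is finite whenever $\sum_jE_j^{1-\ell/\gamma}$ is.
\end{proof}

\section{The Besicovitch obstruction}\label{sec:besicovitch}

The idea is as follows. A wave packet with momentum near the point $(v,-v^2/2)$ of the parabola extends along a line of slope $v$. Along this line it sees a one-dimensional Schr\"odinger operator with the energy offset $v^6$. It binds most economically when the integral of $|V|$ over the line is of order $v^3$. We arrange this simultaneously for many dyadic ranges of $v$. For a function $W$ on $\R\times[0,1)$, write
\[
X(y,v)=\int_0^1W(y+sv,s)\,ds.
\]

\begin{lemma}\label{lem:sundial}
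There is an absolute constant $c>0$ with the following property. For every integer $l_0\ge1$ there are a bounded measurable function $\varphi$ and a nonzero $0\le\rho\in C_c^\infty(\R)$ such that $W(y,s)=\rho(y-\varphi(s))\id_{[0,1)}(s)$ satisfies
\[
\big|\{(y,v):0<v<r,\ X(y,v)>5r^3\}\big|\ge c\,r^{-2}\iint W
\]
for all $r=2^{-l}$ with $0\le l<l_0$.
\end{lemma}

The proof is in the appendix. We also need two standard facts about the Weyl quantization $\Op_h$ on $L^2(\R)$, see \cite[Chapter 4]{Zw}. Write $D=-i\partial$.
\begin{enumerate}
\item[(W1)] If $X$ is smooth and bounded together with all its derivatives, and $\chi\in C_c^\infty(\R)$, then $\|\chi(hD)\Op_h(X)\chi(hD)-\Op_h(\chi(v)^2X)\|=O(h)$.
\item[(W2)] If $a\in C_c^\infty(\R^2)$ is real and $t>0$, then $\liminf_{h\to0}2\pi h\,\cN(t;\Op_h(a))\ge|\{a>t\}|$.
\end{enumerate}
The second is Weyl's law. It follows from the uniform boundedness of $\Op_h(a)$ and the limits $2\pi h\tr\Op_h(a)^k\to\iint a^k$, $k\ge2$.

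\begin{proof}[Proof of Theorem \ref{thm:besicovitch}]
The two symbols differ by an area preserving change of variables. For both, scaling gives $\int(T+E)^{-1}d\eta=CE^{-1/3}$ with $C<\infty$. Taking the trace of the Birman--Schwinger operator gives $N(E)\le CE^{-1/3}\int V_-$, which is the first claim. The symbol $T^\flat$ is regular with $\Sigma=\{0\}$ and $S=T^\flat$. So Theorem \ref{thm:main}\,a) gives \eqref{eq:third} for $T^\flat$.

Now take $W$ from Lemma \ref{lem:sundial} and put
\[
V_h(x)=-h^6W(h^2x_1,h^3x_2),\qquad\text{so that}\quad\int|V_h|\,dx=h\iint W.
\]
In the variables $y=h^2x_1$ and $s=h^3x_2$, and with $\hat v=hD_y$, the operator $T^\sharp(p)+V_h$ becomes $h^6H_h$, where
\[
H_h=\Big(D_s+\frac{\hat v^2}{2h}\Big)^2+\hat v^6-W(y,s).
\]
Fix $r=2^{-l}$ and $\kappa=r^3$. Let $\chi\in C_c^\infty((0,r))$ with $0\le\chi\le1$. For $f\in L^2(\R)$ consider
\[
\psi(\cdot,s)=\phi(s)\,e^{-is\hat v^2/(2h)}\chi(\hat v)f,\qquad\phi(s)=e^{-\kappa\dist(s,[0,1])}.
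\]
The operator $D_s+\hat v^2/(2h)$ acts on $\psi$ by replacing $\phi$ with $-i\phi'$. We have $\|\phi'\|^2=\kappa$ and $\|\phi\|^2\le2/\kappa$. Moreover,
\[
e^{is\hat v^2/(2h)}\,y\,e^{-is\hat v^2/(2h)}=y+s\hat v,
\]
and a function of $y+s\hat v$ is the Weyl quantization of the same function of $y+sv$. Therefore
\[
\la\psi,(H_h+\kappa^2)\psi\ra\le5\kappa\|f\|^2-\la f,\chi(\hat v)\Op_h(X)\chi(\hat v)f\ra.
\]
It follows that
\[
N(h^6r^6)\ge\cN\big(5r^3;\chi(\hat v)\Op_h(X)\chi(\hat v)\big).
\]
The function $X$ satisfies the hypothesis of (W1), and $\chi^2X\in C_c^\infty(\R^2)$. Apply (W1) and (W2), and then let $\chi$ increase to $\id_{(0,r)}$. Lemma \ref{lem:sundial} gives
\[
\liminf_{h\to0}2\pi h\,N(h^6r^6)\ge c\,r^{-2}\iint W\qquad(0\le l<l_0).
\]
Finally,
\[
\sum_jE_j^{1/3}=\int_0^\infty N(t^3)\,dt\ge\frac34\sum_{l=0}^{l_0-1}h^24^{-l}\,N\big(h^62^{-6l}\big).
\]
Consequently
\[
\liminf_{h\to0}\frac{\sum_jE_j^{1/3}}{\int|V_h|\,dx}\ge\frac{3c}{8\pi}\,l_0.
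\]
Since $l_0$ is arbitrary and $\|V_h\|_1+\|V_h\|_\infty\to0$ as $h\to0$, the theorem follows.
\end{proof}

\appendix
\section{A graph with prescribed projections}

\begin{proof}[Proof of Lemma \ref{lem:sundial}]
\emph{Construction.} Put $m=2^{-4l_0}$. For each $r=2^{-l}$, $0\le l<l_0$, divide $[r/2,r]$ into intervals of length $m/(16r^3)$. Call the division points $b_0<b_1<\dots<b_{n_0}=1$. The gaps $\Delta_k=b_k-b_{k-1}$ are nonincreasing in $k$. Fix an integer $M\ge100n_0/\Delta_{n_0}$ and set
\[
\varphi(s)=b_0s+\sum_{k=1}^{n_0}\Delta_kM^{-k}\{M^ks\},\qquad0\le s<1,
\]
where $\{\cdot\}$ is the fractional part. On each $M$-adic interval of length $M^{-k}$, the function $\varphi$ is an affine function of slope $b_k$ plus an error with values in $[0,M^{-k-1}]$. On the intervals of length $M^{-n_0}$ it is affine with slope $1$.

For $0<v<1$, let $Z(\cdot,v)$ be the density of the image of Lebesgue measure on $[0,1)$ under $s\mapsto\varphi(s)-vs$. Fix $n$, and let $J$ be the middle third of $[b_{n-1},b_n]$. We claim that
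\begin{equation}\label{eq:claims}
|\{y:Z(y,v)>0\}|\le\Delta_n\quad(v\in J),\qquad
\int_J\int_\R Z^2\,dy\,dv\le100.
\end{equation}

\smallskip
\emph{The support.} For $v\in J$, each of the $M^n$ intervals of length $M^{-n}$ is mapped into an interval of length
\[
M^{-n}\big(b_n-v+1/M\big)\le M^{-n}\Delta_n.
\]
This is the first claim.

\smallskip
\emph{The $L^2$ norm.} The graph of $\varphi$ consists of finitely many segments of slope $1$. The quantity $(1-v)Z(y,v)$ counts the segments met by the line $s\mapsto y+vs$. For two distinct segments, the map from $(y,v)$ to the parameters $(s,t)$ of the two intersection points is injective, with Jacobian $|t-s|/(1-v)^2$. Writing $v(s,t)=\frac{\varphi(t)-\varphi(s)}{t-s}$, we get
\begin{equation}\label{eq:energy}
\int_J\int_\R Z^2\,dy\,dv=\int_J\frac{dv}{1-v}+2\iint_{s<t}\frac{\id_J(v(s,t))}{t-s}\,ds\,dt.
\end{equation}
The first term is at most $1$.

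Pairs on the same segment have $v(s,t)=1\notin J$. For any other pair $s<t$, let $k\le n_0$ be the first place where the $M$-adic digits of $s$ and $t$ differ. Let $j\ge1$ be the difference of these digits, and put $z=\{M^kt\}-\{M^ks\}\in(-1,1)$. Then $t-s=M^{-k}(j+z)$ and
\begin{equation}\label{eq:slope}
v(s,t)=b_k-\frac{j\Delta_k-e}{j+z}=b_{k-1}+\frac{\Delta_kz+e}{j+z},\qquad|e|\le1/M.
\end{equation}
For fixed $k$ and $j$, the image of $ds\,dt$ under $(s,t)\mapsto z$ is at most $M^{-k}(1-|z|)\,dz$. Since $1-|z|\le j+z$, the image of $ds\,dt/(t-s)$ is at most $dz$.

Suppose that $v=v(s,t)\in J$. The first formula in \eqref{eq:slope} gives $v<b_k$, so $k\ge n$. Since $|v-b_{k-1}|\ge\Delta_n/3\ge\Delta_k/3$, the second formula gives $j\le4$. Moreover, $j+z=(j\Delta_k-e)/(b_k-v)$. This confines $z$ to an interval, depending only on $k$ and $j$, of length at most
\[
j\Delta_k\int_J\frac{dv}{(b_k-v)^2}+\frac6{M\Delta_n}.
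\]
For $v\in J$ we have
\[
\sum_{k\ge n}\frac{\Delta_k}{(b_k-v)^2}\le\frac9{\Delta_n}+\int_{b_n}^\infty\frac{db}{(b-v)^2}\le\frac{12}{\Delta_n}.
\]
So for each $j$ these lengths add up to at most $4j+1$. The right side of \eqref{eq:energy} is thus at most $1+2\sum_{j=1}^4(4j+1)=89$. This proves \eqref{eq:claims}.

\smallskip
\emph{Conclusion.} The integral of $Z$ over $\R\times J$ is $\Delta_n/3$. By the first claim, the region where $Z\le1/(2\Delta_n)$ contributes at most half of it. By the second claim and the Cauchy--Schwarz inequality,
\[
\big|\{(y,v)\in\R\times J:\ Z>1/(2\Delta_n)\}\big|\ge\Delta_n^2/3600.
\]
The interval $[r/2,r]$ contains $r/(2\Delta)$ gaps of length $\Delta=m/(16r^3)$. Summing over them gives
\[
\big|\{(y,v):\ r/2<v<r,\ mZ>8r^3\}\big|\ge\frac{r\Delta}{7200}=\frac{m}{115200\,r^2}.
\]
Let $\rho=m\rho_\varepsilon$, where $\rho_\varepsilon\ge0$ is a standard mollifier. Then $\iint W=m$ and $X(\cdot,v)=m\rho_\varepsilon*Z(\cdot,v)$. As $\varepsilon\to0$, we have $X\to mZ$ in $L^1(\R\times(0,1))$. So the lemma holds for small $\varepsilon$, with $c=1/230400$.
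\end{proof}

\end{document}
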